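\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\St}{\widetilde{\mathcal{S}}_{\mathrm{reg},d}}

\begin{document}

\title{Kesten's bound on $\mathbb{R}^d$: exact criteria and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider probability densities on $\X$ whose tails are comparable to a log-convex function of a norm. We give explicit necessary and sufficient conditions for Kesten's bound and for sub-exponentiality. The two properties differ, and both depend on the dimension. In particular, a radial density with a regular sub-exponential profile may have neither, which answers a question of Finkelshtein and Tkachov. We determine the best constant in Kesten's bound for the $n$-fold convolution up to a power of $n$, and find its exact asymptotics for centred densities under an integral condition. We also characterize the weaker bound by powers of the density, for rapidly decaying long-tailed densities of arbitrary shape. An application to the non-local heat equation is given.
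\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a bounded probability density on $\X$, $d\geq1$, and let $a^{*n}$ be its $n$-fold convolution. We fix a norm $\|\cdot\|$ on $\X$ and write $|\cdot|$ for the Euclidean one. The density $a$ is \emph{long-tailed} if it is positive outside a ball and $a(x-y)/a(x)\to1$ as $\|x\|\to\infty$, locally uniformly in $y$. It is \emph{sub-exponential} if, in addition,
\begin{equation}\label{eq:sub}
(a*a)(x)\sim 2a(x),\quad \|x\|\to\infty.
\end{equation}
We say that \emph{Kesten's bound} holds if every $\delta>0$ admits $c_\delta,s_\delta>0$ with
\begin{equation}\label{eq:K}
a^{*n}(x)\leq c_\delta(1+\delta)^n a(x),\quad \|x\|>s_\delta,\ n\in\N.
\end{equation}

On the half-line $\R_+=[0,\infty)$, sub-exponentiality implies both \eqref{eq:K} and $a^{*n}\sim na$, see \cite{Klu89,AFK,FKZ}. Finkelshtein and Tkachov \cite{FT} extended this to almost decreasing right tails on $\R$. For $d>1$, they considered $a(x)=b(|x|)$ with $b$ in a class $\St$ of regular sub-exponential functions, which we recall in Subsection~\ref{sub:dim}. They obtained the weaker estimate
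\begin{equation}\label{eq:Ka}
a^{*n}(x)\leq c_{\delta,\alpha}(1+\delta)^n a(x)^\alpha,\quad \|x\|>s_{\delta,\alpha},\ n\in\N,
\end{equation}
for $\alpha<1$, and they left open how $a*a$ compares with $a$ when $b$ is sub-exponential on $\R_+$.

Later work dealt with densities comparable to a radial decreasing function. Kaleta and Sztonyk \cite{KSz} proved $a^{*n}\leq C^na$ and $a^{*n}\sim na$ under a smallness condition on the contribution of two large summands to $a*a$. Kaleta and Ponikowski \cite{KP} showed that this condition is also necessary for \eqref{eq:sub}. Kaleta and Schilling \cite{KSch} gave sufficient conditions for $a*a=O(a)$, including one for log-convex profiles. For tails of distributions on $\R$, the factor $(1+\delta)^n$ was improved by Shneer \cite{Sh} and by Denisov, Foss and Korshunov \cite{DFK}. Three questions remain: whether one can take $\alpha=1$ for all $b\in\St$, when exactly \eqref{eq:K} holds, and how the best constant grows with $n$. We treat them in the following class.

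A \emph{log-convex profile} is a function $b=e^{-l}$ on $\R_+$ with $\int_0^\infty b(s)s^{d-1}ds<\infty$ and $l(s)=\int_0^sq(u)\,du$, where $q:\R_+\to(0,\infty)$ is right-continuous, non-increasing and tends to $0$. The density $a$ \emph{has the profile} $b$ if, for some $A,\rho\geq1$,
\begin{equation}\label{eq:prof}
a(x)\leq A\,b(\|x\|),\ \ x\in\X,\qquad a(x)\geq A^{-1}b(\|x\|),\ \ \|x\|\geq\rho .
\end{equation}
No symmetry of $a$ is required. Any bounded density comparable at infinity to a long-tailed, eventually log-convex function of $\|x\|$ has such a profile: one extends the logarithm linearly near the origin and rescales. In particular, this covers $\St$. The best constant for the $n$-fold convolution is
\[
K_n:=\sup_{x\in\X}\frac{a^{*n}(x)}{b(\|x\|)}\in(0,\infty].
\]
Since $a^{*n}\leq A$, the bound \eqref{eq:K} is equivalent to $\limsup_n K_n^{1/n}\leq1$.

Let $\Theta:=\{\theta\in\X:\max_{\|y\|\leq1}\theta\cdot y=1\}$, and set
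\[
\Phi_\theta(\la,m):=\int_{\|y\|\leq m}e^{\la\,\theta\cdot y}a(y)\,dy,\qquad
\Lambda(\eps):=\limsup_{r\to\infty}\,\sup_{\theta\in\Theta}\Phi_\theta\bigl(q(r),\eps r\bigr),\quad 0<\eps\leq1.
\]
The function $\Lambda$ is non-decreasing, with values in $[1,\infty]$.

\begin{thm}\label{thm:1}
Let $a$ have a log-convex profile.
\begin{enumerate}
\item[(i)] One has $\lim_{n\to\infty}K_n^{1/n}=\Lambda(0+)$. Hence Kesten's bound \eqref{eq:K} holds if and only if $\Lambda(0+)=1$.
\item[(ii)] The conditions $K_2<\infty$, $\Lambda(1)<\infty$ and $\Lambda(0+)<\infty$ are equivalent.
\item[(iii)] Let $a$ be long-tailed. Then \eqref{eq:sub} holds if and only if $\Lambda(1)=1$. In this case $a^{*n}\sim na$ for all $n$.
\end{enumerate}
\end{thm}

Part (iii) is a multi-dimensional counterpart of the criteria of Pitman \cite{Pit} and Kl\"uppelberg \cite{Klu88} on $\R_+$. All the classical examples have $\Lambda(1)=1$, see Subsection~\ref{sub:ex}. Nevertheless, the answer to the first question is negative in every dimension $d\geq2$.

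\begin{thm}\label{thm:2}
For each real $\tau>1$ there is a function $b$, belonging to $\St$ for all $d$, such that the probability density $a(x)=c_d\,b(|x|)$ on $\X$
\begin{enumerate}
\item[(i)] satisfies both \eqref{eq:sub} and \eqref{eq:K} if $d<\tau$;
\item[(ii)] satisfies \eqref{eq:K} but not \eqref{eq:sub} if $d=\tau$;
\item[(iii)] satisfies $\limsup_{|x|\to\infty}(a*a)(x)/a(x)=\infty$ if $d>\tau$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:1} rests on a formula for $K_n$. Define $p(s):=l(s)-sq(s)$, $D(\la,m):=\int_m^\infty(q(s)-\la)^+ds$, and
\[
Q_n:=\sup_{\theta\in\Theta}\ \sup_{m\geq2\rho}\ \inf_{0<\la\leq q(m)}e^{D(\la,m)}\,\Phi_\theta(\la,m)^{n-1}.
\]

\begin{thm}\label{thm:3}
Let $a$ have a log-convex profile.
\begin{enumerate}
\item[(i)] There is $C>0$ such that $n^{-C}Q_n\leq K_n\leq n^CQ_n$ for all $n\geq2$.
\item[(ii)] Let $\int_0^\infty e^{-p(s)}s^{d+1}ds<\infty$, and let $a$ have mean zero and covariance matrix $\Sigma$. Then
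\[
K_n\sim\frac{1}{(2\pi n)^{d/2}\sqrt{\det\Sigma}}\ \sup_{\theta\in\Theta}\ \min_{\la>0}\ e^{D(\la,0)}\,\Phi_\theta(\la,\sqrt n)^n,\quad n\to\infty.
\]
\end{enumerate}
\end{thm}

For instance, for a centred $a$ with $l(s)\sim s^\beta$, $0<\beta<1$, the factor $(1+\delta)^n$ in \eqref{eq:K} may be replaced by $\exp\bigl((c+o(1))n^{\beta/(2-\beta)}\bigr)$, with an explicit and optimal $c$. The proof uses truncation and exponential tilting, as is customary for large deviations with heavy tails, see \cite{BB}. Part (i) assumes neither smoothness of $l$ nor finiteness of any moment.

Finally, we return to \eqref{eq:Ka}. Its right-hand side can be improved for every log-convex profile, and it can be characterized without symmetry, monotonicity or convexity.

\begin{thm}\label{thm:4}
\begin{enumerate}
\item[(i)] Let $a(x)\leq A\,b(\|x\|)$, $x\in\X$, for a log-convex profile $b$. Then, for all $\alpha\in(0,1)$ and $\delta>0$,
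\[
a^{*n}(x)\leq c_{\delta,\alpha}(1+\delta)^n\,b(\alpha\|x\|),\quad x\in\X,\ n\in\N.
\]
\item[(ii)] Let $a$ be any bounded long-tailed probability density with $a^\eta\in L^1(\X)$ for all $\eta>0$. Then \eqref{eq:Ka} holds for all $\alpha\in(0,1)$ and $\delta>0$ if and only if $-\log a(x)\sim\omega(x)$, $\|x\|\to\infty$, for some subadditive $\omega:\X\to\R_+$.
\end{enumerate}
\end{thm}

Since $b(\alpha s)\leq b(s)^\alpha$, part (i) contains the estimate \eqref{eq:Ka} of \cite{FT}. We do not characterize \eqref{eq:K} itself for densities without a log-convex profile.

In Section~\ref{sec:const} we prove Theorem~\ref{thm:3}(i), and in Section~\ref{sec:crit} we deduce Theorems~\ref{thm:1} and~\ref{thm:2}. Section~\ref{sec:reg} contains the proof of Theorem~\ref{thm:3}(ii) and the examples. Theorem~\ref{thm:4} is proved in Section~\ref{sec:weak}. The Appendix concerns the non-local heat equation.

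\section{Log-convex profiles and the optimal constant}\label{sec:const}

In Sections~\ref{sec:const}--\ref{sec:reg}, $a$ has the log-convex profile $b$. The positive constants $C,c$ depend only on $a$, $b$ and the norm. Since $l$ is concave,
\begin{equation}\label{eq:D}
D(\la,m)=\sup_{t\geq0}\bigl(l(m+t)-l(m)-\la t\bigr),\quad \la>0.
\end{equation}
This quantity is finite and non-increasing in $m$, and $D(\la,0)\leq D(\la,m)+l(m)$. Since $\Phi_\theta$ is convex in $\la$ and $\Phi_\theta(0,m)\leq1$,
\begin{equation}\label{eq:cvx}
\Phi_\theta(\la',m)\leq\max\{1,\Phi_\theta(\la,m)\},\quad 0\leq\la'\leq\la.
\end{equation}
Next, $\int_{\|y\|\leq m}e^{-q(m)\|y\|}a(y)\,dy\to1$ as $m\to\infty$, whence $Q_n\geq1$ and $\Lambda\geq1$.

For $\theta\in\Theta$, put $\Delta(y):=\|y\|-\theta\cdot y$. This function is subadditive and positively homogeneous, and $0\leq\Delta(y)\leq2\|y\|$. We use polar coordinates $y=s\zeta$, $\|\zeta\|=1$, $dy=s^{d-1}ds\,\nu(d\zeta)$.

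\begin{lem}\label{le:tilt}
Let $\theta\in\Theta$, $m\geq2\rho$ and $0<\la\leq q(m)$. Set
\[
\ga:=q(m)-\la,\qquad N(y):=\ga\|y\|+\la\Delta(y),\qquad g(y):=e^{\la\,\theta\cdot y}b(\|y\|).
\]
Then $\ga\|y\|\leq N(y)$, $q(m)\Delta(y)\leq2N(y)$, and
\begin{gather}
g(\eps y)\geq e^{(1-\eps)N(y)}g(y)\geq g(y),\quad \|y\|\leq m,\ 0<\eps\leq1,\label{eq:ray}\\
\int_{\|y\|\leq m}e^{N(y)/2}g(y)\,dy\leq C\,\Phi_\theta(\la,m),\label{eq:mom}\\
m^{d-1}\int g(m\zeta)\,\nu(d\zeta)\leq\frac{2d}{m}\int_{m/2<\|y\|\leq m}g(y)\,dy.\label{eq:shell}
\end{gather}
\end{lem}

\begin{proof}
The bounds for $N$ follow from $0\leq\Delta(y)\leq2\|y\|$. We have $N(y)=q(m)\|y\|-\la\,\theta\cdot y$, and $l(s)-l(\eps s)\geq(1-\eps)q(m)s$ for $s\leq m$. This gives \eqref{eq:ray}. Thus $g$ is non-increasing along rays in the ball, and \eqref{eq:shell} follows from $\int_{m/2}^ms^{d-1}ds\geq m^d/(2d)$.

By \eqref{eq:ray} with $\eps=\frac12$, the integral in \eqref{eq:mom} is at most $2^d\int_{\|y\|\leq m}g$. By \eqref{eq:prof} and $\la\leq q(0)$, we have $\int_{\|y\|\leq m}g\leq C+A\Phi_\theta(\la,m)$. Finally, the shell $\rho\leq\|y\|\leq2\rho$ shows that $\Phi_\theta(\la,m)\geq c$.
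\end{proof}

The next lemma gives lower bounds for a convolution in terms of the projection on $\theta$.

\begin{lem}\label{le:section}
Let $\theta\in\Theta$, $m\geq\rho$, $L\geq1$ and $m\leq r\leq Lm$. Let $\mu$ be a finite measure concentrated on $\{y:\theta\cdot y\leq r-m,\ q(m)\Delta(y)\leq L\}$. Then
\[
\sup_{x:\ \theta\cdot x=r}\int a(x-y)\,\mu(dy)\geq cL^{1-d}\int b(r-\theta\cdot y)\,\mu(dy).
\]
\end{lem}

\begin{proof}
Choose $u$ with $\|u\|=\theta\cdot u=1$, so that $\Delta(u)=0$. Consider the sets
\[
Z:=\{z:\theta\cdot z=m,\ q(m)\Delta(z)\leq1\},\qquad B:=\{x:\theta\cdot x=r,\ q(m)\Delta(x)\leq2L\}.
\]
Their $(d-1)$-dimensional measures $|Z|$ and $|B|$ are positive and finite; for $d=1$ we use the counting measure. Since $B+(2Lm-r)u\subset2LZ$, we have $|B|\leq(2L)^{d-1}|Z|$.

Take $y$ in the set carrying $\mu$, and put $h:=r-\theta\cdot y\geq m$. For $z\in Z+(h-m)u$, we have $y+z\in B$ and $h\leq\|z\|\leq h+1/q(m)$. Hence $a(z)\geq(eA)^{-1}b(h)$, and therefore
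\[
\int_Ba(x-y)\,dx\geq(eA)^{-1}|Z|\,b(r-\theta\cdot y).
\]
It remains to integrate with respect to $\mu$ and divide by $|B|$.
\end{proof}

For $n\geq2$, let $X_1,\dots,X_{n-1}$ be independent random vectors with the density $a$. Set
\[
S:=X_1+\dots+X_{n-1},\qquad M:=\max_i\|X_i\|,\qquad T:=\theta\cdot S.
\]
To estimate $a^{*n}(x)$ from above, we put $r:=\|x\|$ and $V:=\|x-S\|$, and we choose $\theta\in\Theta$ with $\theta\cdot x=r$. The convolution integral is symmetric in its $n$ summands. Singling out one of the largest norm, we get
\begin{equation}\label{eq:max}
a^{*n}(x)\leq nA\,\E\bigl[b(V);\,M\leq V\bigr].
\end{equation}
Moreover, $r-V\leq T$, so \eqref{eq:D} yields, for every $\la>0$,
\begin{equation}\label{eq:key}
b(V)\leq b(r)\,e^{D(\la,m)+\la T}\quad\text{whenever } m\leq V\leq r.
\end{equation}

\begin{prop}\label{pr:up}
For $n\geq2$, one has $K_n\leq Cn^2(\log n)\,Q_n$.
\end{prop}

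\begin{proof}
We estimate $\E[b(V)/b(r);M\leq V]$. The event $V>r$ contributes at most $1\leq Q_n$. On the event $M\leq V\leq r$, we have $V\geq r/n$. Put $m_0:=\max\{r/n,2\rho\}$ and $m:=\max\{M,m_0\}$. Then either $m\leq V$ or $m=2\rho$. In the second case we use \eqref{eq:key} with $0$ in place of $m$. In both cases
\[
b(V)/b(r)\leq e^{l(2\rho)}e^{D(\la,m)+\la T},\quad\la>0.
\]
Hence the part $M\leq m_0$ contributes at most $C\inf_{\la\leq q(m_0)}e^{D(\la,m_0)}\Phi_\theta(\la,m_0)^{n-1}\leq CQ_n$.

For the part $m_0<M\leq r$, we single out the largest $X_i$ and write it as $m\zeta$. For each fixed $m$, we may choose any $\la\leq q(m)$. By \eqref{eq:shell} and \eqref{eq:mom}, the contribution is at most
\[
Cn\int_{m_0}^r\inf_{0<\la\leq q(m)}\Bigl(e^{D(\la,m)}\Phi_\theta(\la,m)^{n-2}\,m^{d-1}\!\int g(m\zeta)\,\nu(d\zeta)\Bigr)dm
\leq CnQ_n\int_{r/n}^r\frac{dm}{m}.
\]
The statement now follows from \eqref{eq:max}.
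\end{proof}

No local limit theorem is available in this generality. For the lower bound we therefore tilt to a median of $T$ instead of its mean.

\begin{prop}\label{pr:low}
For $n\geq2$, one has $K_n\geq n^{-C}Q_n$.
\end{prop}

\begin{proof}
Fix $\theta\in\Theta$ and $m\geq2\rho$. Let $\PP_\la$ be the law under which the $X_i$ are independent with the density $e^{\la\,\theta\cdot y}a(y)/\Phi_\theta(\la,m)$ on $\{\|y\|\leq m\}$. Let $\Gamma$ be the graph of $t\mapsto q(m+t)$, $t\geq0$, with the jumps filled in by vertical segments. This set is connected. For $(t,\la)\in\Gamma$, we have $0<\la\leq q(m)$ and
\begin{equation}\label{eq:saddle}
D(\la,m)=l(m+t)-l(m)-\la t.
\end{equation}
The function $(t,\la)\mapsto\PP_\la(T\leq t)$ is continuous and equals $1$ for $t\geq(n-1)m$. Hence there is $(t,\la)\in\Gamma$ with $t\leq(n-1)m$ for which one of the following holds:
\[
\text{(a) }\ t=0,\ \la=q(m),\ \PP_\la(T\leq t)\geq\tfrac12;\qquad\text{(b) }\ \PP_\la(T\leq t)=\tfrac12 .
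\]
Let $\ga$ and $N$ be as in Lemma~\ref{le:tilt}. By \eqref{eq:mom} and Markov's inequality, $\PP_\la(N(X_1)>w)\leq1/(16n)$ for $w:=C\log n\geq1$ with a suitable $C$. We claim that
\begin{equation}\label{eq:G}
\PP_\la(G)\geq\frac1{8n},\qquad G:=\Bigl\{T\leq t,\ \ga(t-T)\leq2w,\ \max_iN(X_i)\leq w,\ M\leq m\Bigr\}.
\end{equation}
In case (a) this is clear, since $\ga=0$.

In case (b), take an independent copy $(X_i')$ of the sample, with the corresponding projection $T'$. With probability at least $\frac14-\frac18$, we have $T\leq t<T'$ and $N\leq w$ for all $2(n-1)$ vectors. Replace $X_i$ by $X_i'$ successively for $i=1,\dots,n-1$. On the event just described, each step changes $\ga T$ by at most $2w$, and some step takes $T$ from $(-\infty,t]$ to $(t,\infty)$. The sample before that step lies in $G$. Each of the $n-1$ samples preceding a step has the law $\PP_\la$, so \eqref{eq:G} follows.

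We apply Lemma~\ref{le:section} with $r:=m+t$, $L:=2nw$ and $\mu:=\PP(\{S\in\cdot\,\}\cap G)$. Its assumptions hold, because $q(m)\Delta(S)\leq2\sum_iN(X_i)\leq L$ on $G$. Also, on $G$,
\[
b(r-T)\geq b(m)e^{-q(m)(t-T)}\geq b(m)e^{-2w}e^{\la(T-t)}.
\]
If $\theta\cdot x=r$, then $\|x\|\geq r$ and $\int a(x-y)\mu(dy)\leq a^{*n}(x)\leq K_nb(r)$. Therefore,
\[
K_n\,b(m+t)\geq cL^{1-d}\,b(m)\,e^{-2w-\la t}\,\Phi_\theta(\la,m)^{n-1}\,\PP_\la(G).
\]
By \eqref{eq:saddle} and \eqref{eq:G}, we get $K_n\geq n^{-C}e^{D(\la,m)}\Phi_\theta(\la,m)^{n-1}$. Since $C$ does not depend on $\theta$ and $m$, the statement follows.
\end{proof}

Propositions~\ref{pr:up} and~\ref{pr:low} prove Theorem~\ref{thm:3}(i).

\section{Kesten's bound and sub-exponential densities on $\X$}\label{sec:crit}

\subsection{The criteria}

\begin{proof}[Proof of Theorem~\ref{thm:1}(i) and (ii)]
First we show that
\begin{equation}\label{eq:Qlow}
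Q_n\geq\Lambda(1/n)^{n-1},\quad n\geq2.
\end{equation}
Let $m\geq2\rho$ and $r=nm$. Since $Q_n\geq1$, we may assume that $\Phi_\theta(q(r),m)>1$. For $\la\geq q(r)$, \eqref{eq:cvx} then gives $\Phi_\theta(\la,m)\geq\Phi_\theta(q(r),m)$. For $\la<q(r)$, we have
\[
D(\la,m)\geq(q(r)-\la)(n-1)m,\qquad\Phi_\theta(\la,m)\geq e^{-(q(r)-\la)m}\Phi_\theta(q(r),m).
\]
Thus $Q_n\geq\Phi_\theta(q(r),r/n)^{n-1}$, which yields \eqref{eq:Qlow}.

Suppose now that $\Lambda(0+)<\infty$, and fix a small $\eps>0$. Choose $r_0\geq2\rho$ such that
\[
\Phi_\theta(q(r),\eps r)\leq\Lambda(\eps)+\eps,\quad r\geq r_0,\ \theta\in\Theta.
\]
For $m\geq r_0$, take $\la:=\max\{q(m/\eps),\,q(m)-\eps^{-2}/m\}$. Then $D(\la,m)\leq\eps^{-3}$. If $\la=q(m/\eps)$, then $\Phi_\theta(\la,m)\leq\Lambda(\eps)+\eps$. Otherwise $\ga=\eps^{-2}/m$, so $N(y)\geq1/\eps$ for $\|y\|>\eps m$. By \eqref{eq:mom},
\[
\Phi_\theta(\la,m)\leq\Phi_\theta(\la,\eps m)+Ce^{-1/(2\eps)}\Phi_\theta(\la,m),
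\]
and $\Phi_\theta(\la,\eps m)\leq\Lambda(\eps)+\eps$ by \eqref{eq:cvx}. For $m<r_0$, take $\la:=\min\{q(r_0),\eps/r_0\}$. Then $\Phi_\theta(\la,m)\leq e^\eps$ and $D(\la,m)\leq D(\la,0)$. Altogether, for some $C_\eps<\infty$,
\begin{equation}\label{eq:Qup}
Q_n\leq C_\eps\max\Bigl\{e^\eps,\ \frac{\Lambda(\eps)+\eps}{1-Ce^{-1/(2\eps)}}\Bigr\}^{n-1}.
\end{equation}
Part (i) follows from \eqref{eq:Qlow}, \eqref{eq:Qup} and Theorem~\ref{thm:3}(i).

By \eqref{eq:ray} with $m=r$ and \eqref{eq:mom} with $m=\eps r$, both for $\la=q(r)$, we have $\Lambda(1)\leq C\eps^{-d}\Lambda(\eps)$. Hence $\Lambda$ is either finite everywhere or infinite everywhere. In the first case all $K_n$ are finite, by \eqref{eq:Qup}. In the second case $K_2=\infty$, by \eqref{eq:Qlow}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(iii)]
For $R\geq2\rho$, define
\[
W_R(r):=\sup_{\theta\in\Theta}\int_{R<\|y\|\leq r}e^{q(r)\theta\cdot y}b(\|y\|)\,dy,\qquad
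J_R(x):=\int_{\substack{\|y\|>R\\ \|x-y\|>R}}\frac{b(\|y\|)\,b(\|x-y\|)}{b(\|x\|)}\,dy.
\]
Let $\overline W_R$ and $\overline J_R$ be their upper limits at infinity. As $r\to\infty$, we have $\Phi_\theta(q(r),R)\to\int_{\|y\|\leq R}a$ uniformly in $\theta$. Hence $\Lambda(1)=1$ if and only if $\overline W_R\to0$ as $R\to\infty$. Next, since $a$ is long-tailed, the regions $\|y\|\leq R$ and $\|x-y\|\leq R$ each contribute $\int_{\|y\|\leq R}a+o(1)$ to $(a*a)(x)/a(x)$. Hence \eqref{eq:sub} holds if and only if $\overline J_R\to0$; this is essentially the condition of \cite{KSz,KP}.

Suppose that $\overline W_R\to0$. Let $r=\|x\|=\theta\cdot x\geq4R$ and $v:=\|x-y\|$. At the cost of a factor $2$, we restrict the integral $J_R(x)$ to $\|y\|\leq v$, so that $v\geq r/2$. The part $v\geq r$ is at most $\int_{\|y\|>R}b(\|y\|)\,dy$. If $v<r$, then $0<r-v\leq\theta\cdot y$ and
\[
b(v)/b(r)\leq\exp\bigl(q(\max\{\|y\|,r/2\})\,\theta\cdot y\bigr).
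\]
For $r/2<m\leq r$, we apply \eqref{eq:shell} with $\la=q(m)$ and obtain
\[
\tfrac12J_R(x)\leq\int_{\|y\|>R}b(\|y\|)\,dy+W_R(r/2)+2d\int_{r/2}^rW_R(m)\frac{dm}m.
\]
Thus $\overline J_R\to0$.

Conversely, let \eqref{eq:sub} hold. Then $\Lambda(1)<\infty$ by (ii). Let $r>2R$ and $L\geq2$, and use Lemma~\ref{le:tilt} with $m=r/2$, $\la=q(r)$. Split $\{R<\|y\|\leq m\}$ into the set $U$ where $q(m)\Delta\leq L$ and its complement $U'$. On $U'$ we have $N>L/2$, so \eqref{eq:mom} gives $\int_{U'}g\leq Ce^{-L/4}$ for large $r$.

On $U$, we apply Lemma~\ref{le:section} to the measure $b(\|y\|)\,dy$. By concavity, $b(r-\theta\cdot y)\geq b(r)e^{q(r)\theta\cdot y}$. If $\theta\cdot x=r$ and $y\in U$, then $\|x\|\geq r$ and $\|x-y\|>R$. Therefore,
\[
\int_Ug(y)\,dy\leq CL^{d-1}\sup_{\|x\|\geq r}J_R(x).
\]
Finally, $g(y)\leq g(y/2)$ for $\|y\|\leq r$, by \eqref{eq:ray} with $m=r$. Hence $\overline W_{2R}\leq C(L^{d-1}\overline J_R+e^{-L/4})$. Letting $R\to\infty$ and then $L\to\infty$, we get $\Lambda(1)=1$.

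It remains to show that $a^{*n}\sim na$, which we do by induction. Split $\int a^{*n}(y)a(x-y)\,dy/a(x)$ into the regions $\|y\|\leq R$, $\|x-y\|\leq R$ and the rest. The first two parts tend to $\int_{\|y\|\leq R}a^{*n}$ and $n\int_{\|y\|\leq R}a$. The third is at most $A^2K_nJ_R(x)$. Letting $R\to\infty$ gives the limit $n+1$.
\end{proof}

\subsection{Dependence on the dimension}\label{sub:dim}

The class $\St$ of \cite{FT} consists of bounded functions $b$ which are eventually log-convex and strictly decreasing, have $\int_0^\infty b(s)s^{d-1}ds<\infty$, and satisfy
\begin{equation}\label{eq:h}
b(s\pm h(s))\sim b(s),\qquad b(h(s))\,s^{1+\delta}\to0,\qquad s\to\infty,
\end{equation}
for some $\delta\in(0,1)$ and some increasing $h$ with $0<h(s)<s/2$ and $h(s)\to\infty$. For $d>1$, $b$ must also either be a multiple of $(1+s)^{-\kappa}$ or decay faster than any power. The functions in \cite{FT} are defined on $\R$; we extend ours by zero.

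We use a piecewise linear $l$, a familiar device in one-dimensional counterexamples, see e.g.~\cite{DFK}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose $s_1\geq64$ such that $e^{\sqrt s}\geq s^{4\tau+2}$ for $s\geq s_1$. Put $p_1:=\sqrt{s_1}$. For $j\geq1$, define $q_j$, $s_{j+1}$ and $p_{j+1}$ by
\begin{equation}\label{eq:rec}
q_j=s_j^{-2},\qquad e^{-p_j}\,s_{j+1}^{(\tau+1)/2}\,s_j^{\tau-1}=1,\qquad p_{j+1}=p_j+(q_j-q_{j+1})s_{j+1}.
\end{equation}
If $s_j\geq s_1$ and $p_j\geq\sqrt{s_j}$, then $s_{j+1}\geq s_j^6$ and $p_{j+1}\geq\frac12s_{j+1}^{2/3}\geq\sqrt{s_{j+1}}$. By induction, these inequalities hold for all $j$.

Let $l(s):=p_j+q_js$ on $[s_j,s_{j+1}]$, and let $l$ be linear on $[0,s_1]$ with $l(0)=0$. Then $l$ is continuous, concave and strictly increasing. We have $l(s)\geq p_j\geq s^{1/6}$ on $[s_j,s_j^3]$, and $l(s)\geq q_js\geq s^{1/3}$ on $[s_j^3,s_{j+1}]$. Thus $b:=e^{-l}$ decays faster than any power, and it is a log-convex profile in every dimension.

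Set $h(s):=s/3$ for $s<3s_1$, and $h(s):=s_j+1-1/s$ on $[3s_j,3s_{j+1})$. On the latter interval $s-h(s)\geq s_j$, so
\[
|l(s\pm h(s))-l(s)|\leq q_j(s_j+1)\to0,\qquad b(h(s))\leq e^{-p_j}\leq(s/3)^{-(\tau+1)/2}.
\]
Hence \eqref{eq:h} holds for $\delta<\min\{1,(\tau-1)/2\}$, and $b\in\St$ for all $d$.

Let $a(x)=c_db(|x|)$ and $\theta=(1,0,\dots,0)$. Fix $\eps\in(0,1]$. For large $j$,
\[
\sup_{s_j\leq r<s_{j+1}}\Phi_\theta(q(r),\eps r)=\Phi_\theta(q_j,s_j)+c_d\,e^{-p_j}\int_{s_j<|y|\leq\eps s_{j+1}}e^{-q_j(|y|-y_1)}dy.
\]
The first term tends to $1$, since $q_js_j\to0$. The mean of $e^{-u(1-\zeta_1)}$ over the unit sphere is comparable to $(1+u)^{-(d-1)/2}$, $u\geq0$. Hence, for large $j$ and up to factors independent of $\eps$ and $j$, the second term is
\[
e^{-p_j}(\eps s_{j+1})^{(d+1)/2}s_j^{d-1}=\eps^{(d+1)/2}\bigl(s_j\sqrt{s_{j+1}}\bigr)^{d-\tau},
\]
by \eqref{eq:rec}. Therefore, $\Lambda\equiv1$ for $d<\tau$, and $\Lambda\equiv\infty$ for $d>\tau$. For $d=\tau$, the difference $\Lambda(\eps)-1$ is comparable to $\eps^{(d+1)/2}$, so $\Lambda(0+)=1<\Lambda(1)$. It remains to apply Theorem~\ref{thm:1}.
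\end{proof}

\begin{rem}
The case $1<\Lambda(0+)<\infty$ also occurs, so $a*a=O(a)$ does not imply \eqref{eq:K}. Let $d=1$ and $b(s):=e^{-s}$ for $s\leq s_1:=100$. Define inductively $u_j:=1/b(s_j)$, $s_{j+1}:=s_j+u_j^2$ and
\[
b(s_j+v):=u_j^{-1}e^{-v/s_j^2}(1+v/u_j)^{-2},\quad0\leq v\leq u_j^2.
\]
By induction, $u_j\geq s_j^3$ and $u_{j+1}\geq e^{u_j}$. Hence $b$ is a log-convex profile with $s_jq(s_j)\to0$. Let $a(x)=c_1b(|x|)$ be the corresponding density. For $r=s_j+w<s_{j+1}$, $w\geq0$, we have $q(r)=s_j^{-2}+2/(u_j+w)$ and
\[
\Phi_{\pm1}(q(r),\eps r)=1+o(1)+(c_1+o(1))\int_0^{(\eps r-s_j)^+}\frac{e^{2v/(u_j+w)}}{u_j(1+v/u_j)^2}\,dv.
\]
The integral is at most $e^{2\eps}$, and it is at least $1-o(1)$ for $w=u_j^2/2$. Thus $\Lambda(0+)=1+c_1$.
\end{rem}

\section{Exact asymptotics of the optimal constant}\label{sec:reg}

\subsection{The saddle-point formula}

The function $p(s)=D(q(s),0)$ is non-negative and non-decreasing, and
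\begin{equation}\label{eq:dom}
e^{\la\|y\|}a(y)\leq Ae^{-p(\|y\|)},\quad0\leq\la\leq q(\|y\|).
\end{equation}
In this subsection the assumptions of Theorem~\ref{thm:3}(ii) are in force. We write
\[
m:=\sqrt n,\quad \sigma_\theta^2:=\theta\cdot\Sigma\theta,\quad v_n:=(2\pi n)^{-d/2}(\det\Sigma)^{-1/2},\quad H_n(\theta):=\min_{\la>0}e^{D(\la,0)}\Phi_\theta(\la,m)^n.
\]
The direction $\theta$ may depend on $n$ arbitrarily, so all asymptotic relations are uniform in $\theta$. Note that $\inf_\theta\sigma_\theta>0$. The integral condition on $p$ implies
\begin{equation}\label{eq:small}
ne^{-p(m)}=o(v_n),\qquad\int_{\|y\|>m}e^{-p(\|y\|)}dy=o(1/n).
\end{equation}
We call a sequence $\la=\la_n>0$ \emph{admissible} if $\la\leq q(m)+O(1/m)$.

\begin{lem}\label{le:llt}
Let $\la$ be admissible. Then
\begin{equation}\label{eq:taylor}
\partial_\la\log\Phi_\theta(\la,m)=\sigma_\theta^2\la+o(\la+1/m),\qquad n\log\Phi_\theta(\la,m)=\tfrac12n\sigma_\theta^2\la^2+o(1+n\la^2).
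\end{equation}
Moreover, let $f_n$ be the density $e^{\la\,\theta\cdot y}a(y)/\Phi_\theta(\la,m)$ on $\{\|y\|\leq m\}$, and let $\mu_n$ be its mean. Then $\sup_xf_n^{*n}(x)\sim f_n^{*n}(n\mu_n)\sim v_n$.
\end{lem}

\begin{proof}
We have $\la\to0$, and \eqref{eq:dom} gives $e^{\la\|y\|}a(y)=O(e^{-p(\|y\|)})$ uniformly on $\{\|y\|\leq m\}$. By dominated convergence, $\partial^2_\la\Phi_\theta(\cdot,m)=\sigma_\theta^2+o(1)$ uniformly on $[0,\la]$. Since $a$ is centred with a finite second moment, $\Phi_\theta(0,m)=1-o(1/n)$ and $\partial_\la\Phi_\theta(0,m)=o(1/m)$. This proves \eqref{eq:taylor}.

The rest is the usual proof of the local limit theorem. The $f_n$ are uniformly bounded and converge to $a$ in $L^1\bigl((1+|y|^2)dy\bigr)$. In particular, their covariance matrices $\Sigma_n$ tend to $\Sigma$. Let $\chi_n$ be the characteristic function of $f_n$ after centring. Then $\chi_n(\xi)=1-\frac12\xi\cdot\Sigma_n\xi+o(|\xi|^2)$ as $\xi\to0$, uniformly in $n$. Hence $\chi_n(\xi/\sqrt n)^n\to e^{-\xi\cdot\Sigma\xi/2}$, and, for some $\eta>0$ and large $n$, $|\chi_n(\xi)|\leq e^{-c|\xi|^2}$ on $\{|\xi|\leq\eta\}$. On $\{|\xi|>\eta\}$, the bound $|\chi_n|\leq|\hat a|+\|f_n-a\|_{L^1}$ keeps $|\chi_n|$ away from $1$. Also, $\int|\chi_n|^2$ is bounded by Plancherel's theorem. Thus $\chi_n(\cdot/\sqrt n)^n$ converges in $L^1$, and Fourier inversion gives the claim.
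\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(ii)]
For large $n$, the function $D(\la,0)+n\log\Phi_\theta(\la,m)$ is convex in $\la$ and tends to $\infty$ at both ends of $(0,\infty)$. Let $\la$ be its minimizer. By \eqref{eq:D}, the first-order condition says that $t:=n\,\partial_\la\log\Phi_\theta(\la,m)$ maximizes $l(s)-\la s$ over $s\geq0$.

This $\la$ is admissible. Indeed, if $t>m$, then $\la\leq q(m)$. If $t\leq m$, then $\partial_\la\log\Phi_\theta(\la,m)\leq1/m$. By \eqref{eq:taylor}, the same derivative at the point $2/(\sigma_\theta^2m)$ equals $(2+o(1))/m$, so $\la\leq2/(\sigma_\theta^2m)$ by convexity.

Let $a_m$ be the restriction of $a$ to $\{\|y\|\leq m\}$. Then
\[
a_m^{*n}(x)=e^{-\la\,\theta\cdot x}\,\Phi_\theta(\la,m)^nf_n^{*n}(x).
\]
For $x=n\mu_n$, we have $\|x\|\geq\theta\cdot x=t$. Hence Lemma~\ref{le:llt} gives $K_n\geq(1+o(1))v_nH_n(\theta)$.

For the upper bound, take any $x$, and choose $\theta$ with $\theta\cdot x=\|x\|=r$. The same identity gives $a_m^{*n}(x)\leq(1+o(1))v_nH_n(\theta)b(r)$. As in \eqref{eq:max},
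\[
a^{*n}(x)-a_m^{*n}(x)\leq nA\,\E\bigl[b(V);\,\max\{M,m\}\leq V\bigr].
\]
For $u\geq m$, put $\la(u):=\min\{\la,q(u)\}$. Then $D(\la(u),u)=D(\la,u)\leq D(\la,m)$. By \eqref{eq:cvx}, \eqref{eq:dom} and \eqref{eq:small},
\[
\Phi_\theta(\la(u),u)\leq\max\{1,\Phi_\theta(\la,m)\}+o(1/n)
\]
uniformly in $u$. By \eqref{eq:taylor}, $\Phi_\theta(\la,m)^n\geq1-o(1)$. Therefore $\Phi_\theta(\la(u),u)^k\leq C\Phi_\theta(\la,m)^n$ for $0\leq k\leq n$.

We apply \eqref{eq:key} to the pair $(\la(u),u)$ with $u=\max\{M,m\}$. Treating the cases $V>r$, $M\leq m$ and $M>m$ as in Proposition~\ref{pr:up}, we get
\[
\frac{a^{*n}(x)-a_m^{*n}(x)}{b(r)}\leq Cn\,e^{D(\la,m)}\Phi_\theta(\la,m)^n\Bigl(1+n\int_{\|y\|>m}e^{-p(\|y\|)}dy\Bigr).
\]
Finally, $D(\la,m)\leq D(\la,0)-l(m)+\la m\leq D(\la,0)-p(m)+C$. By \eqref{eq:small}, the right-hand side above is therefore $o(v_nH_n(\theta))$.
\end{proof}

To evaluate the formula, put
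\[
\psi_\theta(n):=\max_{s\geq0}\Bigl(l(s)-\frac{s^2}{2\sigma_\theta^2n}\Bigr).
\]
Let $\tilde t$ be the maximizer, and let $\tilde\la:=\tilde t/(\sigma_\theta^2n)$.

\begin{prop}\label{pr:gauss}
One has $\log H_n(\theta)=\psi_\theta(n)+o(1+n\tilde\la^2)\sim\psi_\theta(n)$. If $a$ is even and $\int_0^\infty e^{-p(s)}s^{d+3}ds<\infty$, then the error term is $O(n\tilde\la^4)+o(1)$.
\end{prop}

\begin{proof}
The point $\tilde t$ maximizes $l(s)-\tilde\la s$. Hence $\psi_\theta(n)$ is the minimum over $\la'>0$ of $D(\la',0)+\frac12n\sigma_\theta^2\la'^2$, attained at $\tilde\la$. In particular, $\psi_\theta(n)\geq\frac12n\sigma_\theta^2\tilde\la^2$, and clearly $\psi_\theta(n)\to\infty$. The cases $\tilde t>m$ and $\tilde t\leq m$ show that $\tilde\la$ is admissible.

Let $\la$ and $t$ be as in the previous proof. If $\la>\tilde\la$, then $t\leq\tilde t$. So \eqref{eq:taylor} gives $\la=O(\tilde\la+1/m)$ in all cases. The first claim now follows from \eqref{eq:taylor} at $\la$ and at $\tilde\la$. Under the additional assumptions, the odd derivatives of $\Phi_\theta(\cdot,m)$ vanish at $0$, the second one is $\sigma_\theta^2-o(1/n)$ there, and the fourth one is bounded at admissible points. The last error term in \eqref{eq:taylor} is then $O(n\la^4)+o(1)$.
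\end{proof}

\subsection{Examples}\label{sub:ex}

By \eqref{eq:dom} and dominated convergence, $\Lambda(1)=1$ whenever $\int_0^\infty e^{-p(s)}s^{d-1}ds<\infty$; cf.~the sufficient conditions in \cite{Pit,KSch}. We check this for the four classes considered in \cite{FT}, which are listed below. By concavity,
\[
p(s)\geq l(u)-uq(s)\geq l(u)-u\,l(s)/s,\quad u\geq0.
\]
In Class~1, the choice $u=s/\log s$ gives $p(s)\sim\kappa\log s$. In Classes~2--4, the choice $u=\sqrt s$ gives $p(s)\geq c\,l(\sqrt s)$ for large $s$, so $p(s)/\log s\to\infty$. Thus \eqref{eq:K} holds in all four classes, and $a^{*n}\sim na$ if $a$ is long-tailed.

For the asymptotics below, let $a$ be centred, let $\kappa>0$, and put $\sigma^2:=\max_\theta\sigma_\theta^2$. They follow from Theorem~\ref{thm:3}(ii) and Proposition~\ref{pr:gauss}. We also use that, if $a(x)\sim c'b(\|x\|)$, then $\sup_{\|x\|\geq\rho}a^{*n}/a\sim K_n/c'$, because $K_n\to\infty$ and $a^{*n}\leq A$.

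\subsubsection*{Class 1: $l(s)\sim\kappa\log s$, $\kappa>d$}
If $a(x)\sim c_0\|x\|^{-\kappa}$ with $\kappa>d+2$, then $n\tilde\la^2=O(1)$ and
\[
\sup_{\|x\|\geq\rho}\frac{a^{*n}(x)}{a(x)}\sim\frac{v_n}{c_0}\Bigl(\frac{\kappa\sigma^2n}{e}\Bigr)^{\kappa/2}.
\]

\subsubsection*{Class 2: $l(s)\sim\kappa(\log s)^\beta$, $\beta>1$}
Here $\log K_n\sim\kappa2^{-\beta}(\log n)^\beta$.

\subsubsection*{Class 3: $l(s)\sim\kappa s^\beta$, $0<\beta<1$}
Here
\[
\log K_n\sim E_n:=\kappa\Bigl(1-\frac\beta2\Bigr)(\kappa\beta\sigma^2n)^{\beta/(2-\beta)}.
\]
If $a$ is even, $a(x)\sim c_0e^{-\kappa\|x\|^\beta}$ and $\beta<\frac23$, then $n\tilde\la^4\to0$ and $\sup_{\|x\|\geq\rho}a^{*n}/a\sim c_0^{-1}v_ne^{E_n}$.

\subsubsection*{Class 4: $l(s)\sim\kappa s(\log s)^{-\beta}$, $\beta>0$}
Here $\log K_n\sim\frac12\kappa^2\sigma^2n(\log n)^{-2\beta}$. The range $\beta\leq1$ is not covered by \cite{FT}.

\section{Bounds with a heavier right-hand side}\label{sec:weak}

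\begin{proof}[Proof of Theorem~\ref{thm:4}(i)]
The inequality \eqref{eq:max} uses only the upper bound on $a$. Fix $R>0$. We have $\alpha\|x\|\leq V+R+\alpha\sum_i\|X_i\|$. On the event $M\leq V$, concavity of $l$ therefore gives
\[
l(\alpha\|x\|)\leq l(V)+l(R)+\alpha\sum_iq(\|X_i\|+R)\,\|X_i\|.
\]
Hence
\[
a^{*n}(x)\leq nAe^{l(R)}I_R^{n-1}\,b(\alpha\|x\|),\qquad I_R:=\int_\X e^{\alpha q(\|y\|+R)\|y\|}a(y)\,dy.
\]
Since $l(s)-l((1-\alpha)s)\geq\alpha sq(s)$, the integrand is dominated by the integrable function $A\,b((1-\alpha)\|y\|)$. Thus $I_R\to1$ as $R\to\infty$, and it suffices to choose $R$ with $I_R<1+\delta$.
\end{proof}

The sufficiency in part (ii) is the classical argument for submultiplicative weights of sub-exponential growth, cf.~\cite{GRS}.

\begin{proof}[Proof of Theorem~\ref{thm:4}(ii)]
Put $\ell:=-\log a$ outside a large ball. Since $a$ is long-tailed, the oscillation of $\ell$ on unit balls tends to $0$. Hence $\ell$ is locally bounded there and $\ell(x)=o(\|x\|)$. Since $a$ is integrable, also $\ell(x)\to\infty$.

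Let $\ell\sim\omega$ with $\omega$ subadditive. The inequality $\omega(x)\leq\omega(x+z)+\omega(-z)$, for a large fixed $z$, shows that $\omega$ is locally bounded on $\X$. So, for each $\eps>0$, we have $\omega(x)\leq\eps\|x\|+C_\eps$ on $\X$.

Fix $\alpha<\alpha'<\alpha''<1$. Choose $R$ such that $\alpha'\omega\leq\alpha''\ell$ on $\{\|y\|>R\}$ and $\int_{\|y\|>R}a^{1-\alpha''}\leq\delta/2$. Then choose $\eps$ with $e^{\eps R}\leq1+\delta/2$. If $x=y_1+\dots+y_n$, we group together the summands of norm at most $R$ and get
\[
\alpha'\omega(x)\leq C_\eps+\sum_{\|y_i\|\leq R}\eps R+\sum_{\|y_i\|>R}\alpha''\ell(y_i).
\]
Let $f:=e^{\eps R}a$ on $\{\|y\|\leq R\}$, and $f:=a^{1-\alpha''}$ elsewhere. Then $f$ is bounded, $\int f\leq1+\delta$, and
\[
e^{\alpha'\omega(x)}a^{*n}(x)\leq e^{C_\eps}f^{*n}(x)\leq e^{C_\eps}(1+\delta)^{n-1}\sup f.
\]
Since $e^{-\alpha'\omega}\leq a^\alpha$ outside a ball, \eqref{eq:Ka} follows.

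Conversely, let \eqref{eq:Ka} hold. Choose $R$ such that $0<a(x)\leq\min\{1,2a(x+y)\}$ for $\|x\|\geq R$ and $\|y\|\leq2$. Let $x=x_1+\dots+x_n$ with all $\|x_i\|\geq R$. In the convolution integral, restrict the $k$-th partial sum to the unit ball around $x_1+\dots+x_k$, for each $k<n$. This gives $a^{*n}(x)\geq\prod_i\bigl(c\,a(x_i)\bigr)$ with a constant $c\in(0,1)$. Define
\[
\omega(x):=\inf\sum_i\bigl(\ell(x_i)+\log(2/c)\bigr),
\]
where the infimum is over all $n$ and all such decompositions of $x$. This function is finite, non-negative and subadditive, and $\omega\leq\ell+\log(2/c)$ on $\{\|x\|\geq R\}$. By \eqref{eq:Ka} with $\delta=1$, we have $\omega\geq\alpha\ell-\log c_{1,\alpha}$ outside a ball, for every $\alpha<1$. Hence $\omega\sim\ell$.
\end{proof}

\section*{Appendix: The non-local heat kernel}

Let $\varkappa>0$, and let $a$ have the log-convex profile $b$. The equation $\partial_tu=\varkappa(a*u-u)$ has the fundamental solution $e^{-\varkappa t}(\delta_0+\phi(\cdot,t))$, where
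\[
\phi(x,t):=\sum_{n\geq1}\frac{(\varkappa t)^n}{n!}\,a^{*n}(x).
\]
Theorem~\ref{thm:4}(i) gives $\phi(x,t)\leq c_{\delta,\alpha}(e^{(1+\delta)\varkappa t}-1)\,b(\alpha\|x\|)$, which improves the estimate in \cite{FT}. For $\alpha=1$, one has
\[
\lim_{t\to\infty}\frac1{\varkappa t}\log\sup_{x\in\X}\frac{\phi(x,t)}{b(\|x\|)}=\Lambda(0+).
\]
Indeed, the supremum lies between the largest term and the sum of the series $\sum_n(\varkappa t)^nK_n/n!$. If $\Lambda(0+)<\infty$, we apply Theorem~\ref{thm:1}(i) and, for the lower bound, Stirling's formula at $n=\lfloor\varkappa t\Lambda(0+)\rfloor$. If $\Lambda(0+)=\infty$, then $K_2=\infty$ and the supremum is infinite for every $t>0$. This happens for the kernels of Theorem~\ref{thm:2}(iii).

Finally, if $a$ is long-tailed and $\Lambda(1)=1$, then Theorem~\ref{thm:1} and dominated convergence give $\phi(x,t)\sim\varkappa te^{\varkappa t}a(x)$ as $\|x\|\to\infty$, in agreement with \cite{KSz,KP}.

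\end{document}
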